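\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\del}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\Ebar}{\overline{E}{}^{\natural}}
\newcommand{\CM}{\mathfrak{CM}}
\newcommand{\Bun}{\operatorname{Bun}_{{\mathbf P}(\D)}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
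\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{$\D$-Bundles and Spectral Sheaves: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the theorem of Ben-Zvi and Nevins \cite{BN1} that identifies framed $\D$-bundles on a cubic curve with Calogero-Moser (CM) spectral sheaves. The theorem is proved in its original generality: the cubic may be smooth, nodal, or cuspidal, the framing may have any rank, and the conclusion is an isomorphism of stacks. We regard both kinds of object as increasing sequences of sheaves on the curve, and apply the ordinary Fourier-Mukai transform to one term at a time.

\subsection{Earlier Work on the KP/CM Correspondence}
Airault, McKean, and Moser \cite{AMM} found CM particles among the poles of solutions of the Korteweg-de Vries equation, and Krichever \cite{Kr} did so for elliptic solutions of the Kadomtsev-Petviashvili (KP) equation. In the rational case, Wilson \cite{Wi} carried the correspondence through collisions of particles, and Berest and Wilson \cite{BW} interpreted the completed phase spaces as spaces of ideals in the Weyl algebra.

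Ben-Zvi and Nevins \cite{BN1} treated the rational, trigonometric, and elliptic cases together, with arbitrary spin. They describe meromorphic KP solutions by $\D$-bundles on a cubic curve $E$, and CM particles by one-dimensional sheaves on a ruled surface $\Ebar\to E$ (see also \cite{BN3}). Their central result is the following; the terms are defined in Sections \ref{background} and \ref{framed}.

\begin{thm}[Theorem \ref{main}; {\cite[Theorems 1.1 and 5.1]{BN1}}]\label{intro thm}
Let $T$ be a nonzero sheaf of finite length on the smooth locus of a Weierstrass cubic $E$, and let $V$ be the vector bundle Fourier dual to $T$. The Fourier-Mukai transform induces an isomorphism of stacks
\[
\Bun(E,V)\xrightarrow{\ \sim\ }\CM(E,T)=\coprod_n\CM_n(E,T)
\]
from $V$-framed $\D$-bundles to $T$-framed CM spectral sheaves. It takes the local second Chern class to the number $n$ of particles, and the cusps of a $\D$-bundle to the positions of the particles.
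\end{thm}

Later, Ben-Zvi and Nevins \cite{BN2} described $\D$-bundles on any \emph{smooth} curve by Koszul data, using a Beilinson transform for dg categories. Rains \cite{Ra} has constructed derived equivalences between noncommutative ruled surfaces over genus one curves. For Theorem \ref{intro thm} itself, the only earlier proof we know is the one in \cite{BN1}.

\subsection{Fourier Transform and the Isomorphism Theorem}
The proof in \cite{BN1} has three main ingredients. None of them is used here.

The first is a package of derived equivalences for modules over $\D$, its Rees algebra, and the truncations of the Rees algebra, obtained from the theory of Polishchuk and Rothstein \cite{PR}. We need only one isomorphism of functors on $\cO_E$-modules (Proposition \ref{intertwine}), which we write down from the Weierstrass equation.

The second is microlocalization, together with its compatibility with the transform. It is used there to control the low terms of a filtration. We recover those terms from the high ones by a descending recursion. The conditions defining the two moduli problems then become conditions in filtration degrees $-1$ and $0$ (Lemmas \ref{recognize D} and \ref{recognize CM}).

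The third is a study of Harder-Narasimhan filtrations, which shows that the inverse transform of a spectral sheaf is a sheaf. Further arguments then show that this sheaf is torsion-free and normalized. We read all of these facts from a single long exact sequence, \eqref{six term}. The unwanted cohomology sheaves in it are successive quotients of a sheaf of finite length. They therefore stabilize to a $\D$-module of finite length over $\cO_E$, and such a module is zero.

Apart from general facts about cohomology and flatness, we import only the Fourier-Mukai equivalence for $\cO_E$-modules and its effect on sheaves of finite length (Section \ref{FM}). Both are also inputs to \cite{BN1}.

\subsection{Sources of the Method}
The construction of the isomorphism, by transforming each term of a filtration, is that of \cite{BN1}. The Fourier transform for $\D$-modules on abelian varieties is due to Laumon \cite{La} and Rothstein \cite{Ro}. In Section \ref{Fourier} we follow Rothstein, who views a connection as a splitting of an extension and uses local relative connections on the Poincar\'e bundle. The vanishing of $\D$-modules of finite length over $\cO$ is classical. It is used in \cite{BN2} to show that perverse $\D$-bundles are sheaves, and a Fourier dual trace argument occurs in \cite[Lemma 3.1]{Ro} and at the end of the proof of \cite[Proposition 5.11]{BN1}. Our contribution is to apply this fact directly to the obstruction, and to organize the rest of the proof so that it needs no further machinery.

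\subsection{Contents}
Section \ref{background} fixes notation and states the imported results. Section \ref{framed} expresses both moduli problems in terms of framed modules, and Section \ref{Fourier} transforms framed modules. Section \ref{isomorphism} proves the theorem, first for points and then for families.

\section{Background on Cubics and Spectral Sheaves}\label{background}

In this section we introduce the curve, the ruled surface, and the Fourier functor, and we define the CM spaces.

All sheaves are quasicoherent. The letter $S$ denotes an arbitrary affine $\C$-scheme. We write $E_S=E\times S$, and we usually omit the subscript $S$ from sheaves pulled back from $E$. \emph{Fibers} are geometric fibers over $S$. The phrase \emph{over a field} means that $S$ is the spectrum of an algebraically closed field.

\subsection{Differential Operators on a Cubic}
Let $E$ be the projective curve $v^2=u^3+\alpha u+\beta$, where $\alpha,\beta\in\C$ are arbitrary. Let $b$ be its point at infinity, $\G$ its smooth locus, and $\iota$ the involution $v\mapsto -v$. The invariant vector field $\del$ is given by
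\[
\del(u)=2v,\qquad \del(v)=3u^2+\alpha,
\]
and has no zeros on $\G$. The sheaf of (log) differential operators is $\D=\bigoplus_{j\geq0}\cO_E\del^j$, with the relation $\del f-f\del=\del(f)$. We write $\D^j$ for the operators of order at most $j$.

\begin{lemma}\label{trace}
Over a field, a left or right $\D$-module that has finite length over $\cO_E$ and is supported in $\G$ is zero.
\end{lemma}
\begin{proof}
The stalk at $q\in\G$ is a vector space of some finite dimension $m$. Choose a function $f$ near $q$ with $\del(f)(q)=1$. Then $\del(f)$ acts unipotently on the stalk, so its trace is $m$. It is also a commutator, so $m=0$.
\end{proof}

\subsection{The Ruled Surface}
Put $\zeta=-v/u$. Then $z=1/\zeta$ is a local parameter at $b$, and $\del(z)(b)=1$. The affine open sets $U_0=E\setminus\{b\}$ and $U_1=\G\setminus\{u=0\}$ cover $E$. Define a commutative algebra $\cA$ by
\[
\cA|_{U_i}=\cO_{U_i}[\xi_i],\qquad \xi_1=\xi_0-\zeta\quad\text{on }U_0\cap U_1,
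\]
and let $\cA^j$ consist of the polynomials of degree at most $j$. No function on $E$ has a simple pole at $b$ as its only pole. Hence $\cA^1$ is the Atiyah bundle, the nonsplit extension of $\cO_E$ by itself. Its projectivization is
\[
p:\Ebar=\operatorname{Proj}\bigoplus_{j\geq0}\cA^j\longrightarrow E.
\]
The element $1\in\cA^1$ gives a section $t$ of $\cO(1)$, whose zero divisor is the section at infinity $E_\infty\cong E$. The $\xi_i$ trivialize $\cO(1)|_{E_\infty}$. We write $\cF(k)=\cF(kE_\infty)$.

\subsection{The Fourier Functor}\label{FM}
The Poincar\'e sheaf $\cP=I_\Delta\ot(\cO(b)\boxtimes\cO(b))$ on $E\times E$ is flat over both factors. For a sheaf or bounded complex $L$ on $E_S$, set
\[
\Phi L={\mathbf R}\pi_{2*}(\pi_1^*L\ot\cP),\qquad \Psi L=\iota^*\Phi L.
\]
We compute $\Phi$ by the \v{C}ech complex for the cover $U_0,U_1$ of the first factor. Thus a sheaf $L$ has only two transforms $\Phi^0L$ and $\Phi^1L$, and likewise for $\Psi$.

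\begin{thm}[\cite{Muk}, {\cite[Theorem 2.18]{BK}}]\label{inversion}
The functors $\Phi[1]$ and $\Psi$ are mutually inverse autoequivalences of the bounded derived category of sheaves on $E_S$.
\end{thm}
\noindent
The statement in \cite{BK} concerns coherent sheaves on $E$. Its proof, through \cite[Lemma 2.14]{BK}, identifies the kernel of the composite functor with $\cO_\Delta$. This identity of kernels gives the form above by flat base change.

Over a field, call a vector bundle on $E$ \emph{admissible} if it is semistable of degree $0$ and, when $E$ is singular, becomes trivial on the normalization. We count the zero bundle as admissible.

\begin{prop}[\cite{At}, {\cite[Lemma 1.2.5]{FM}}, {\cite[Theorem 2.21]{BK}}]\label{admissible}
Over a field, the following conditions on a coherent sheaf $W$ are equivalent:
\begin{enumerate}
\item $W$ is an admissible bundle;
\item $W$ is an iterated extension of line bundles of degree $0$;
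\item $W\cong\Phi^0Q$ for a sheaf $Q$ of finite length supported in $\G$.
\end{enumerate}
\end{prop}
\noindent
In (3) we have $\rk W=\length Q$ and $\Phi^1Q=0$. Hence $\Psi^0W=0$ and $\Psi^1W=Q$.

From now on we fix a nonzero sheaf $T$ of finite length on $\G$ and the admissible bundle $V=\Psi^0T$. Over every $S$ we have
\[
\Phi^0V=0,\qquad \Phi^1V=T,\qquad \Psi^0T=V,\qquad \Psi^1T=0.
\]

\subsection{Calogero-Moser Spaces}

\begin{defn}[{\cite[Definition 2.3, Section 5.1]{BN1}}]\label{CM def}
Over a field, a \emph{$T$-framed CM spectral sheaf} is a coherent sheaf $\cF$ of pure dimension one on $\Ebar$, with an isomorphism $\cF|_{E_\infty}\cong T$, such that:
\begin{enumerate}
\item[(C1)] $W=p_*\cF(-1)$ is an admissible bundle;
\item[(C2)] $\deg p_*\cF(k)=(k+1)\length T$ for all $k\geq-1$.
\end{enumerate}
An $S$-point of $\CM(E,T)$ is a finitely presented $S$-flat sheaf $\cF$ on $\Ebar\times S$, with an isomorphism $\cF|_{E_\infty\times S}\cong T_S$, whose fibers are CM spectral sheaves. The substack $\CM_n(E,T)$ is defined by $\rk W=n$.
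\end{defn}

Here degree means Euler characteristic. The \emph{positions of the particles} are the points of the support of $Q=\Psi^1W$, counted with multiplicity.\footnote{With the kernel $\cP$, which is the one used in \cite{BN1}, a particle at $q$ corresponds to the line bundle $\cO(b-q)$. To obtain $\cO(q-b)$ instead, pull back the spectral side by $\iota$, which lifts to $\Ebar$ by $\xi_i\mapsto-\xi_i$.}

\section{$\D$-Bundles and Framed Modules}\label{framed}

In this section we put $\D$-bundles and spectral sheaves into a common form, and we shorten the list of conditions that each must satisfy.

\subsection{Framed Modules}
Let $(\cB,\delta,Y)$ stand for either $(\D,\del,V)$ or $(\cA,\xi_i,T)$. In the second case $\delta$ is defined only locally, but nothing below depends on the chart.

\begin{defn}
A \emph{framed $\cB$-module} over $S$ is a right $\cB$-module $L$ on $E_S$, with an exhaustive increasing filtration by $\cO$-submodules $L_k$ and $\cO$-linear surjections $\phi_k:L_k\to Y$, given for $k\gg0$, such that
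\begin{equation}\label{axioms}
L_{k-1}=\ker\phi_k,\qquad L_k\delta\subset L_{k+1},\qquad \phi_{k+1}(l\delta)=\phi_k(l).
\end{equation}
Isomorphisms must respect $L_k$ and $\phi_k$ for $k\gg0$. We call $L$ \emph{good} if $L_k$ is finitely presented and $S$-flat for $k\gg0$.
\end{defn}

In other words, $\gr L$ is identified with $Y\ot\gr\cB$ in high degrees. Since $Y$ is $S$-flat, framed modules pull back along any map $S'\to S$.

There is a unique way to define $L_k$ and $\phi_k$ for \emph{all} $k\in\Z$ so that \eqref{axioms} continues to hold. Namely, proceed downward by
\[
L_{k-1}=\ker\phi_k,\qquad \phi_{k-1}(l)=\phi_k(l\delta).
\]
This makes sense because $l\in L_{k-1}$ gives $\phi_{k+1}(l\delta)=0$, so that $l\delta\in L_k$. The map $\phi_{k-1}$ is $\cO$-linear because $(lf)\delta-(l\delta)f\in L_{k-1}$. We call the result the \emph{canonical filtration}, and $L_k$ will always denote its terms. The maps $\phi_k$ identify the sheaves $\gr_kL$ with an increasing chain of subsheaves of $Y$. For small $k$ these subsheaves may be proper.

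The following is a form of the Spencer resolution.

\begin{lemma}\label{presentation}
Let $L$ be a framed $\cB$-module, and suppose that $\phi_k$ is surjective. For every $j\geq0$, the sequence
\[
0\to L_{k-1}\ot_\cO\cB^{j-1}\xrightarrow{\ d\ }L_k\ot_\cO\cB^j\to L_{k+j}\to0,
\qquad d(l\ot P)=l\ot\delta P-l\delta\ot P,
\]
is exact.
\end{lemma}
\begin{proof}
This is clear for $j=0$, where $\cB^{-1}=0$. For $j>0$, the quotient of the $j$th complex by the $(j-1)$st is the exact sequence $0\to L_{k-1}\to L_k\to Y\to0$.
\end{proof}

\subsection{$\D$-Bundles}

\begin{defn}[{\cite[Definition 3.2, Section 5.1]{BN1}}]\label{D def}
Over a field, a \emph{$V$-framed $\D$-bundle} is a good framed $\D$-module $M$ that is locally projective over $\D$ and satisfies:
\begin{enumerate}
\item[(D1)] near the singular point, if there is one, $M\cong V\ot\D$ as framed modules;
\item[(D2)] $\rk M_k=(k+1)\rk V$ for $k\geq0$, and $\rk M_k=0$ for $k<0$.
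\end{enumerate}
An $S$-point of $\Bun(E,V)$ is a framed $\D$-module $M$ over $S$, locally projective over $\D_S$, such that $M_k$ is a vector bundle for $k\gg0$ and the fibers of $M$ are $V$-framed $\D$-bundles.
\end{defn}

For a $V$-framed $\D$-bundle and $k\geq0$, put $Q_k=\coker\phi_k=V/\gr_kM$. Each $Q_k$ is a quotient of $Q_0$, and $Q_k=0$ for $k\gg0$. The \emph{local second Chern class} is $c_2(M)=\sum_{k\geq0}\length Q_k$. The \emph{cusps} of $M$ are the points of the support of $\bigoplus_{k\geq0}Q_k$, counted with multiplicity.

\begin{remark}
In \cite{BN1}, condition (D2) is imposed on the filtration $M\cap M_{\cE,k}$ induced from the microlocalization $M_\cE$. This is the same as our canonical filtration. The two agree for $k\gg0$, because $\gr M_\cE=(\gr M)[\del^{-1}]$ \cite{AVV} and so $\gr_kM\to\gr_kM_\cE$ is bijective for $k\gg0$. Moreover both obey the recursion $M_{k-1}=\{m\in M_k:m\del\in M_k\}$: ours by \eqref{axioms}, and the microlocal one because $\del$ has an inverse of order $-1$. This remark serves only to match the definitions.
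\end{remark}

\begin{lemma}\label{recognize D}
The $S$-points of $\Bun(E,V)$ are exactly the good framed $\D$-modules over $S$ whose fibers satisfy
\begin{equation}\tag{D}\label{D}
M_{-1}=0,\quad\text{and }\coker\phi_0\text{ is supported on a finite subset of }\G.
\end{equation}
\end{lemma}
\begin{proof}
Over a field, a locally projective $\D$-module has no $\cO$-torsion. So (D2) shows that $M_{-1}=0$ and that $\coker\phi_0$ has finite support, and (D1) puts this support in $\G$.

Conversely, assume \eqref{D} over a field, and let $Z=\supp\coker\phi_0$. Away from $Z$ we have $M_0=V$, and the map $M_0\ot\D\to M$ is bijective on associated graded sheaves. Thus $M\cong V\ot\D$ away from $Z$, which gives (D1) and (D2). Each $\gr_kM$ with $k\geq0$ is a subsheaf of $V$ that equals $V$ near the singular point. Hence it is locally free, and so is each $M_k$.

Now let $M$ be good over $S$, with fibers satisfying \eqref{D}. For $k\gg0$, the sheaf $M_k$ is finitely presented and $S$-flat with locally free fibers, so it is a vector bundle. It remains to prove that $M$ is locally projective. For large $k$, Lemma \ref{presentation} gives a resolution by locally free $\D$-modules
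\[
0\to M_{k-1}\ot\D\xrightarrow{\ d\ }M_k\ot\D\to M\to0.
\]
Let $C$ be the cokernel of the transpose $d^*:\D\ot M_k^*\to\D\ot M_{k-1}^*$. It is a left $\D$-module whose formation commutes with base change. Locally, extend a basis $(e_r)$ of $M_{k-1}$ to a basis of $M_k$. Then $d^*(e_r^*)\equiv\del\ot e_r^*$ modulo $1\ot M_{k-1}^*$. So the image of $1\ot M_{k-1}^*$ in $C$ is stable under $\del$, and $C$ is finitely generated over $\cO$.

On a fiber, $C=\mathcal{E}xt^1_\D(M,\D)$ vanishes away from $Z$, and hence vanishes by Lemma \ref{trace}. By Nakayama's lemma $C=0$. Thus $d^*$ splits locally, and so does $d$.
\end{proof}

\subsection{Spectral Sheaves as Framed Modules}
By a \emph{framed sheaf} over $S$ we mean a finitely presented $S$-flat sheaf $\cF$ on $\Ebar\times S$, with an isomorphism $\cF|_{E_\infty\times S}\cong T$, such that $t:\cF(-1)\to\cF$ is injective. Serre's description of sheaves on a projective bundle takes the following form.

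\begin{lemma}\label{Serre}
Framed sheaves $\cF$ are equivalent to good framed $\cA$-modules $N$, compatibly with base change. Under this equivalence $N_k=p_*\cF(k)$ for all $k\in\Z$.
\end{lemma}
\begin{proof}
Given $\cF$, push forward the sequences $0\to\cF(k-1)\to\cF(k)\to T\to0$. We obtain sheaves $N_k=p_*\cF(k)$ and maps $\phi_k:N_k\to T$ that satisfy \eqref{axioms} for all $k$. The sheaf $\cF$ descends to a flat family over a noetherian base \cite[8.5.2, 11.2.6]{EGA}. So by Serre vanishing and cohomology and base change, for $k\gg0$ the map $\phi_k$ is surjective, and $N_k$ is finitely presented, $S$-flat, and compatible with base change. Thus $N=\bigcup N_k$ is a good framed module.

Conversely, given $N$, fix a large $k$ and let $\cF$ be the sheaf associated to the graded module $\bigoplus_{j\geq k}N_j$. It is $S$-flat, and $t$ is injective on it with cokernel $T$. Lemma \ref{presentation} gives an exact sequence
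\[
0\to(p^*N_{k-1})(-1)\to p^*N_k\to\cF(k)\to0.
\]
Hence $\cF$ is finitely presented. Twisting and pushing forward gives $p_*\cF(k+j)=N_{k+j}$ for $j\geq0$. Finally, every sheaf on $\Ebar\times S$ is the sheaf associated to its graded module of sections, so the two constructions are inverse.
\end{proof}

\begin{lemma}\label{recognize CM}
The $S$-points of $\CM(E,T)$ correspond exactly to the good framed $\cA$-modules over $S$ whose fibers satisfy
\begin{equation}\tag{C}\label{C}
N_{-1}\text{ is an admissible bundle,}\quad\text{and }\phi_0\text{ is surjective.}
\end{equation}
\end{lemma}
\begin{proof}
On a CM spectral sheaf, the kernel of $t$ is supported on the finite set $\supp T\subset E_\infty$, so it vanishes by purity. In a flat family, injectivity on fibers implies injectivity \cite[11.3.7]{EGA}. Thus every $S$-point of $\CM(E,T)$ is a framed sheaf.

Now let $\cF$ be a framed sheaf over a field that satisfies (C1), which says that $N_{-1}$ is admissible. Then $\deg N_k=\sum_{j=0}^k\length(\im\phi_j)$. Since these images increase with $j$, condition (C2) holds if and only if $\phi_0$ is surjective. Purity is automatic. Indeed, the support of $\cF$ does not contain $E_\infty$, so it has dimension at most one; and a nonzero subsheaf of finite length would push forward to a nonzero torsion subsheaf of the bundle $N_{-1}$.
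\end{proof}

\section{Fourier Transform for Framed Modules}\label{Fourier}

In this section we show that the Fourier functor exchanges the action of $\del$ with the action of the $\xi_i$.

\subsection{Differentiating the Poincar\'e Sheaf}
We regard $\cP$ as a sheaf of rational functions on $E\times E$. Unprimed letters refer to the first factor and primed letters to the second, and $\del$ acts on the first factor. Put
\[
h=\frac{v+v'}{u-u'},\qquad \nabla_0=\del-h,\qquad \nabla_1=\nabla_0+\zeta'.
\]
For smooth $E$, the function $h$ is familiar from the addition formula for the Weierstrass zeta function. The following calculation does not require smoothness.

\begin{lemma}\label{nabla}
The operator $\nabla_i$ preserves $\cP$ on $E\times U_i$.
\end{lemma}
\begin{proof}
By the Leibniz rule it is enough to check local generators of $\cP$. On $U_0\times U_0$ these are $u-u'$ and $v-v'$, and
\begin{align*}
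\nabla_0(u-u')&=2v-(v+v')=v-v',\\
\nabla_0(v-v')&=3u^2+\alpha-(u^2+uu'+u'^2+\alpha)=(2u+u')(u-u').
\end{align*}
Along $\{b\}\times U_0$ a generator is $\zeta$. The functions $\del(\zeta)/\zeta+\zeta=(1-\del(z))/z$ and
\[
h+\zeta=\frac{v'/u+u'v/u^2}{1-u'/u}
\]
are regular there, and their difference is $\nabla_0(\zeta)/\zeta$. This proves the claim for $\nabla_0$, and hence for $\nabla_1$ away from $E\times\{b\}$.

Along $U_0\times\{b\}$ a generator is $\zeta'$, and $\nabla_1(\zeta')/\zeta'=-h+\zeta'$. This is $h+\zeta$ with the two factors exchanged, so it is regular. Only the point $(b,b)$ remains. Near it $\cP$ is a line bundle on a smooth surface, so sections extend across the point.
\end{proof}

\subsection{Transforming the Action}
For an $\cO$-module $L$, let $\cO$ act on $L\ot_\cO\cB^1$ by right multiplication. This defines an exact functor of $L$, and there is a natural exact sequence
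\[
0\to L\xrightarrow{\ e\ }L\ot\cB^1\xrightarrow{\ \sigma\ }L\to0,
\qquad e(l)=l\ot1,\quad\sigma(l\ot\delta)=l.
\]

\begin{prop}\label{intertwine}
On the bounded derived category of $E_S$ there are natural isomorphisms
\[
\Phi(L)\ot\cA^1\cong\Phi(L\ot\D^1),\qquad \Psi(N)\ot\D^1\cong\Psi(N\ot\cA^1),
\]
compatible with $e$ and $\sigma$. They correspond to each other under Theorem \ref{inversion}. The first is defined on \v{C}ech complexes and commutes with base change.
\end{prop}
\begin{proof}
Over an affine open set $U'\subset U_i$ of the second factor, the \v{C}ech complex of a sheaf $L$ is built from the modules $L(U_S)\ot_{\cO(U)}\cP(U\times U')$, where $U$ is $U_0$, $U_1$, or $U_0\cap U_1$. Using Lemma \ref{nabla}, define
\[
\theta(l\ot s\ot1)=(l\ot1)\ot s,\qquad
\theta(l\ot s\ot\xi_i)=(l\ot\del)\ot s-(l\ot1)\ot\nabla_is.
\]
The second formula takes the same value on $lf\ot s$ and $l\ot fs$ for $f\in\cO(U)$, because $[\del,f]=[\nabla_i,f]$. It is linear over the second factor. The definitions for $i=0,1$ agree on the overlap, because $\xi_1=\xi_0-\zeta$ and $\nabla_1=\nabla_0+\zeta'$.

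So $\theta$ is a map of complexes $\Phi(L)\ot\cA^1\to\Phi(L\ot\D^1)$, natural in $L$ and in $S$. It commutes with $e$ and $\sigma$, and is therefore an isomorphism by the five lemma. It extends to bounded complexes $L$ by taking total complexes. For the second isomorphism, put $L=\Psi N$ in the first and apply Theorem \ref{inversion}.
\end{proof}

To use this proposition, we describe framed modules by $\cO$-linear maps alone. A \emph{$\cB$-system} over a sheaf $Y'$ is a sequence of sheaves $L_k$ with $\cO$-linear maps $a_k:L_k\ot\cB^1\to L_{k+1}$ and $\phi_k:L_k\to Y'$ such that, with $i_k=a_k\circ e$,
\begin{equation}\label{system}
a_{k+1}\circ(i_k\ot1)=i_{k+1}\circ a_k,\qquad \phi_{k+1}\circ a_k=\phi_k\circ\sigma.
\end{equation}
The direct limit $L$ along the $i_k$ is then a $\cB$-module. Indeed, the $a_k$ give a map $a:L\ot\cB^1\to L$ with $a\circ e=\operatorname{id}$. If we set $l\delta=a(l\ot\delta)$, the $\cO$-linearity of $a$ is exactly the commutation relation between $\delta$ and functions.

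A framed $\cB$-module is thus the same as a $\cB$-system over $Y$, given for $k\gg0$, for which the sequences $0\to L_{k-1}\to L_k\to Y\to0$ are exact. Its canonical filtration is a system defined for all $k$.

\begin{corollary}\label{transport}
\mbox{}
\begin{enumerate}
\item Applied termwise, $\Phi^0$ and $\Phi^1$ take $\D$-systems to $\cA$-systems, and $\Psi^0$ and $\Psi^1$ take $\cA$-systems to $\D$-systems.
\item The functors $\Phi^1$ and $\Psi^0$ are inverse equivalences between framed $\D$-modules $M$ with $\Phi^0M_k=0$ for $k\gg0$ and framed $\cA$-modules $N$ with $\Psi^1N_k=0$ for $k\gg0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The exact functors $-\ot\cB^1$ commute with taking cohomology sheaves. So Proposition \ref{intertwine} carries the maps $a_k$ and $\phi_k$, and the identities \eqref{system}, to the other side. This is (1).

By Theorem \ref{inversion}, $\Phi^1$ and $\Psi^0$ are inverse equivalences between sheaves killed by $\Phi^0$ and sheaves killed by $\Psi^1$. Both classes are closed under extensions, hence under $-\ot\cB^1$. The equivalences preserve short exact sequences, and they exchange $V$ with $T$ and $-\ot\D^1$ with $-\ot\cA^1$. This gives (2).
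\end{proof}

\section{Isomorphism of the Moduli Stacks}\label{isomorphism}

In this section we prove the theorem by checking that the transform exchanges conditions \eqref{D} and \eqref{C}.

\subsection{Statement of the Isomorphism Theorem}

\begin{thm}\label{main}
The functor $\Phi^1$ induces an isomorphism of stacks
\[
\Bun(E,V)\xrightarrow{\ \sim\ }\CM(E,T).
\]
If the $\D$-bundle $M$ corresponds to the spectral sheaf $\cF$, and $W=p_*\cF(-1)$, then $\Psi^1W$ has a finite filtration with subquotients $Q_k=V/\gr_kM$, $k\geq0$. In particular $c_2(M)=\rk W$, and the cusps of $M$ are the positions of the particles, with the same multiplicities.
\end{thm}

\subsection{The Correspondence on Points}
In this subsection we work over a field.

\begin{prop}\label{C to D}
Let $N$ be a good framed $\cA$-module satisfying \eqref{C}. Then $\Psi^1N_k=0$ for $k\gg0$, and the framed $\D$-module $M=\Psi^0N$ satisfies \eqref{D}.
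\end{prop}
\begin{proof}
For each $k\geq0$, the sequence $0\to N_{k-1}\to N_k\to T\to0$ is exact. It gives the exact sequence
\begin{equation}\label{six term}
0\to\Psi^0N_{k-1}\to\Psi^0N_k\to V\to\Psi^1N_{k-1}\to\Psi^1N_k\to0.
\end{equation}
By Proposition \ref{admissible}, $\Psi^0N_{-1}=0$, and $Q=\Psi^1N_{-1}$ has finite length and is supported in $\G$. By \eqref{six term} the sheaves $\Psi^1N_k$ are successive quotients of $Q$, so they stabilize. They form a $\D$-system, so their stable value is a $\D$-module. By Lemma \ref{trace} it is zero.

Hence $M=\Psi^0N$ is a framed $\D$-module. Since $\Psi^0$ is left exact, the system $(\Psi^0N_k)$ satisfies \eqref{axioms} for all $k$, so it is the canonical filtration of $M$. Therefore $M_{-1}=0$, and \eqref{six term} with $k=0$ embeds $\coker(M_0\to V)$ in $Q$.
\end{proof}

\begin{prop}\label{D to C}
Let $M$ be a good framed $\D$-module satisfying \eqref{D}. Then $\Phi^0M_k=0$ for all $k$, and the framed $\cA$-module $N=\Phi^1M$ satisfies \eqref{C}. Moreover, $N_{-1}$ has a finite filtration with subquotients $\Phi^0Q_k$, $k\geq0$.
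\end{prop}
\begin{proof}
We have $\Phi^0(\gr_kM)\subset\Phi^0V=0$ and $M_{-1}=0$. It follows that $\Phi^0M_k=0$ for all $k$, and that the sheaves $N'_k=\Phi^1M_k$ form a filtration of $N$ with $N'_{-1}=0$ and $N'_k/N'_{k-1}=\Phi^1(\gr_kM)$. For $k\geq0$, the sheaf $Q_k$ has finite length and is supported in $\G$. So $0\to\gr_kM\to V\to Q_k\to0$ transforms into an exact sequence
\begin{equation}\label{graded pieces}
0\to\Phi^0Q_k\to N'_k/N'_{k-1}\to T\to0.
\end{equation}

We compare $N'_k$ with the canonical filtration $N_k$. They agree for $k\gg0$. Since $(N'_k)$ satisfies \eqref{system} for all $k$, descending induction shows that $N'_k\subset N_k$, and that the map $N'_k\to T$ is the restriction of $N_k\to T$. The latter map has kernel $N_{k-1}$. So for $k\geq0$, sequence \eqref{graded pieces} says that $N_k\to T$ is surjective, that $N_k=N'_k+N_{k-1}$, and that $(N'_k\cap N_{k-1})/N'_{k-1}=\Phi^0Q_k$. In particular we have exact sequences
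\[
0\to\Phi^0Q_k\to N_{k-1}/N'_{k-1}\to N_k/N'_k\to0\qquad(k\geq0).
\]
The middle term is $N_{-1}$ for $k=0$, and the last term vanishes for $k\gg0$. This gives the required filtration of $N_{-1}$. By Proposition \ref{admissible}, $N_{-1}$ is admissible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
To pass to families we use a standard base change statement (compare \cite{Br}). We include a proof because our bases need not be noetherian.

\begin{lemma}\label{families}
Let $L$ be a finitely presented $S$-flat sheaf on $E_S$.
\begin{enumerate}
\item $\Phi^1L$ is finitely presented and commutes with base change.
\item If $\Phi^0$ kills every fiber of $L$, then $\Phi^0L=0$ and $\Phi^1L$ is $S$-flat.
\item If $\Phi^1L=0$, then $\Phi^0L$ is finitely presented, is $S$-flat, and commutes with base change.
\end{enumerate}
The same statements hold for $\Psi$.
\end{lemma}
\begin{proof}
We claim that locally on $E_S$ there is a map $K^0\to K^1$ that computes $\Phi L$ after every base change, where $K^0$ is finitely presented and $S$-flat and $K^1$ is free of finite rank. To construct it we may assume that $S$ is noetherian \cite[8.5.2, 11.2.6]{EGA}, and we argue as in \cite[Section 5]{Mum}.

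The \v{C}ech complex has $S$-flat terms in degrees $0$ and $1$, has coherent cohomology, and commutes with base change. Over an affine open set, choose a quasi-isomorphism to it from a complex $F^\bullet$ of finite free modules in degrees $\leq1$. By flatness, this remains a quasi-isomorphism after tensoring with any $\cO_S$-module. So $F^\bullet$ remains exact in negative degrees after any such tensor product, which means that $K^0=\coker(F^{-1}\to F^0)$ is $S$-flat. Taking $K^1=F^1$ proves the claim.

Part (1) is now clear. In (2), the map $K^0\to K^1$ is injective on fibers, so it is injective with $S$-flat cokernel \cite[11.3.7]{EGA}. In (3), it is a split surjection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to give equivalences on $S$-points, for affine $S$, that are compatible with base change. By Lemmas \ref{recognize D} and \ref{recognize CM}, the $S$-points of the two stacks are the good framed modules whose fibers satisfy \eqref{D} and \eqref{C}, respectively.

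Let $M$ be an $S$-point of $\Bun(E,V)$. For $k\gg0$, the fibers of $M_k$ are the $k$th terms of the fibers of $M$, so $\Phi^0$ kills them by Proposition \ref{D to C}. By Lemma \ref{families}, $\Phi^0M_k=0$ for $k\gg0$, and $N=\Phi^1M$ is a good framed $\cA$-module. Its formation commutes with base change, by Lemma \ref{families}(1) and Proposition \ref{intertwine}. Its fibers satisfy \eqref{C} by Proposition \ref{D to C}. Thus $\Phi^1$ defines a morphism of stacks, which is fully faithful by Corollary \ref{transport}.

To see that it is essentially surjective, let $N$ be an $S$-point of $\CM(E,T)$. For $k\gg0$ the sheaves $\Psi^1N_k$ are finitely presented and commute with base change. Each is a quotient of the preceding one, because $\Psi^1T=0$. Their supports form a decreasing sequence of closed subsets of the quasicompact space $E_S$. The intersection of these subsets is empty, by Proposition \ref{C to D} and Nakayama's lemma. Hence $\Psi^1N_k=0$ for $k\gg0$.

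By Corollary \ref{transport} and Lemma \ref{families}(3), $M=\Psi^0N$ is therefore a good framed $\D$-module with $\Phi^1M\cong N$. At a geometric point $s$ of $S$, the high terms of $M_s$ are the sheaves $\Psi^0((N_k)_s)$, which $\Phi^0$ kills, and $\Phi^1(M_s)\cong N_s$. So $M_s\cong\Psi^0(N_s)$ as framed modules, and $M_s$ satisfies \eqref{D} by Proposition \ref{C to D}. Thus $M$ is an $S$-point of $\Bun(E,V)$, and $\Phi^1$ is an isomorphism of stacks.

Finally, over a field, apply $\Psi$ to the filtration of $W=N_{-1}$ given by Proposition \ref{D to C}. Since $\Psi(\Phi^0Q_k)=Q_k[-1]$, we obtain a filtration of $\Psi^1W$ with subquotients $Q_k$.
\end{proof}

\begin{thebibliography}{AMM}

\bibitem[AMM]{AMM} H. Airault, H. P. McKean, and J. Moser, Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem, \emph{Comm. Pure Appl. Math.} \textbf{30} (1977), 95--148.

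\bibitem[AVV]{AVV} M. J. Asensio, M. Van den Bergh, and F. Van Oystaeyen, A new algebraic approach to microlocalization of filtered rings, \emph{Trans. Amer. Math. Soc.} \textbf{316} (1989), 537--553.

\bibitem[At]{At} M. F. Atiyah, Vector bundles over an elliptic curve, \emph{Proc. London Math. Soc.} (3) \textbf{7} (1957), 414--452.

\bibitem[BN1]{BN1} D. Ben-Zvi and T. Nevins, $\D$-bundles and integrable hierarchies, \emph{J. Eur. Math. Soc.} \textbf{13} (2011), 1505--1567; arXiv:math/0603720. Numbering refers to the arXiv text.

\bibitem[BN2]{BN2} D. Ben-Zvi and T. Nevins, Perverse bundles and Calogero-Moser spaces, \emph{Compos. Math.} \textbf{144} (2008), 1403--1428; arXiv:math/0610097.

\bibitem[BN3]{BN3} D. Ben-Zvi and T. Nevins, Flows of Calogero-Moser systems, \emph{Int. Math. Res. Not.} (2007); arXiv:math/0603722.

\bibitem[BW]{BW} Yu. Berest and G. Wilson, Automorphisms and ideals of the Weyl algebra, \emph{Math. Ann.} \textbf{318} (2000), 127--147.

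\bibitem[Br]{Br} T. Bridgeland, Fourier-Mukai transforms for elliptic surfaces, \emph{J. Reine Angew. Math.} \textbf{498} (1998), 115--133.

\bibitem[BK]{BK} I. Burban and B. Kreu{\ss}ler, Fourier-Mukai transforms and semi-stable sheaves on nodal Weierstra{\ss} cubics, \emph{J. Reine Angew. Math.} \textbf{584} (2005), 45--82; arXiv:math/0401437.

\bibitem[EGA]{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, \emph{Publ. Math. IH\'ES} \textbf{28} (1966).

\bibitem[FM]{FM} R. Friedman and J. W. Morgan, Minuscule representations, invariant polynomials, and spectral covers, in \emph{Vector bundles and representation theory}, Contemp. Math. \textbf{322}, Amer. Math. Soc., 2003, 1--41.

\bibitem[Kr]{Kr} I. M. Krichever, Elliptic solutions of the Kadomtsev-Petviashvili equation and integrable systems of particles, \emph{Funct. Anal. Appl.} \textbf{14} (1980), 282--290.

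\bibitem[La]{La} G. Laumon, Transformation de Fourier g\'en\'eralis\'ee, arXiv:alg-geom/9603004.

\bibitem[Muk]{Muk} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, \emph{Nagoya Math. J.} \textbf{81} (1981), 153--175.

\bibitem[Mum]{Mum} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[PR]{PR} A. Polishchuk and M. Rothstein, Fourier transform for $D$-algebras, I, \emph{Duke Math. J.} \textbf{109} (2001), 123--146.

\bibitem[Ra]{Ra} E. M. Rains, The birational geometry of noncommutative surfaces, arXiv:1907.11301.

\bibitem[Ro]{Ro} M. Rothstein, Sheaves with connection on abelian varieties, \emph{Duke Math. J.} \textbf{84} (1996), 565--598; arXiv:alg-geom/9602023.

\bibitem[Wi]{Wi} G. Wilson, Collisions of Calogero-Moser particles and an adelic Grassmannian, \emph{Invent. Math.} \textbf{133} (1998), 1--41.

\end{thebibliography}

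\end{document}
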